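\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title[Poisson--Nernst--Planck systems with large currents]{Global stability of Poisson--Nernst--Planck systems driven by arbitrarily large currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional two-species Poisson--Nernst--Planck (drift-diffusion) system with prescribed total current, under Dirichlet or ion-selective boundary conditions. When a current flows, the free energy need not decrease, and the known stability theorems require the system to be close to thermal equilibrium. We remove this restriction for the current-driven problem. For arbitrary permanent charge, channel geometry, valences, diffusivities and Debye length, and for every value of the current, all solutions converge exponentially to one steady state. A periodic current of any amplitude produces a globally attracting solution with the same period. The number of species is optimal: for three species we construct two steady states with the same boundary concentrations and the same current.
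\end{abstract}
\maketitle

\section{Introduction}

Electrodiffusion is the motion of charged particles under diffusion and the electric field which they help to create. It governs electrolytes, ion channels, desalination membranes and semiconductor devices \cite{MRS,Rub}. Its basic model is the Poisson--Nernst--Planck system, which in a channel of cross-section $h(X)$ reads
\begin{equation}\label{PNP}
\begin{cases}
h\,\partial_tc_k=\partial_X\big(hD_k(\partial_Xc_k+z_kc_k\partial_X\phi)\big),\\[1mm]
-\partial_X(\varepsilon h\,\partial_X\phi)=h\big(\sum_kz_kc_k+Q\big).
\end{cases}
\end{equation}
Here $c_k$, $z_k$ and $D_k$ are the concentration, valence and diffusivity of the $k$-th species, and $\phi$ is the potential. The coefficient $\varepsilon$ is the squared Debye length and $Q$ is the permanent charge, or doping profile. A device is operated by prescribing either the voltage across it or the current through it. The second mode is called galvanostatic control or current clamp. The corresponding evolution problem has been computed since the work of Cohen and Cooley \cite{CC}.

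If the boundary data are compatible with thermal equilibrium, the free energy is a Lyapunov functional and convergence to equilibrium is classical \cite{Mock75,GG,BHN}. Much less is known when a current flows. Gajewski \cite{Gaj} obtained uniqueness and stability under a smallness condition. Constantin, Ignatova and Lee \cite{CIL} proved that one-dimensional steady states are globally stable, even in a three-dimensional fluid, if the ionic currents are weak. Lee \cite{Lee} treated weak electrokinetic flows, and J\"ungel and Nguyen \cite{JN} recently proved exponential convergence for a three-species model at small bias. These works prescribe the voltage. In that setting global stability is false in general, since steady states need not be unique even for two species in one dimension \cite{Mock82,Ste,Ala98}.

The stationary theory is better when the current is prescribed. Alabau \cite{Ala96} proved in 1996 that the one-dimensional current-driven semiconductor equations without recombination have a unique steady state, whatever the type of device. To our knowledge it has remained open whether this state is stable when the current is large, even locally. The same question arises for the state found by Rubinstein and Shtilman \cite{RS} at an ion-selective membrane, which develops an extended space charge above the limiting current. The obstacle is that the relative free energy identity contains terms of no definite sign which are proportional to the stationary fluxes.

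This paper answers both questions for the current-driven problem. Let $z_1>0>z_2$ and put $\alpha_k=|z_k|$, $s_k=\operatorname{sgn}z_k$ and $u_k=\alpha_kc_k$. We take the normalized volume $x\in(0,1)$ as the space variable, which absorbs $h$ into $D_k$ and $\varepsilon$. With $E=-\phi_x$, the system becomes
\begin{equation}\label{model}
\begin{cases}
s_k\partial_tu_k+\partial_xJ_k=0,\quad J_k=D_k(x)(\alpha_kEu_k-s_k\partial_xu_k),\quad k=1,2,\\[1mm]
\partial_x(\varepsilon(x)E)=u_1-u_2+Q(x),\\[1mm]
\varepsilon(x)\partial_tE+J_1+J_2=I(t).
\end{cases}
\end{equation}
The first two lines imply that $\varepsilon\partial_tE+J_1+J_2$ is independent of $x$, and the last line prescribes its value. The voltage $V=\int_0^1E\dd x$ is unknown. We impose
\begin{equation}\label{bc1}
u_1(0,t)=l_1,\qquad u_1(1,t)=r_1,
\end{equation}
and one of the following conditions on the second species:
\begin{subequations}\label{bc2}
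\begin{align}
&u_2(0,t)=l_2,\quad u_2(1,t)=r_2,\label{RR}\\
&u_2(0,t)=l_2,\quad J_2(1,t)=0,\label{RM}\\
&J_2(0,t)=J_2(1,t)=0,\quad \textstyle\int_0^1u_2\dd x=M.\label{MM}
\end{align}
\end{subequations}
They describe, in this order, two reservoirs or Ohmic contacts, a reservoir facing a cation-selective membrane, and two such membranes.

Our goal is to show that for every constant $I$ and all initial data,
\[
\|(u_1,u_2,E)(t)-(\bar u_1,\bar u_2,\bar E)\|_{L^\infty}\to0\quad\text{exponentially as }t\to\infty,
\]
where $(\bar u_1,\bar u_2,\bar E)$ is the steady state. No parameter is assumed small, and the boundary values need not be electroneutral. We also treat time-dependent currents, and we show that the result fails for three species.

\medskip
{\bf Sketch of proof ideas}. We pass to anti-derivatives of $u_1$ and $u_2$. This turns a zero-flux condition into a Dirichlet condition, as in the work of Hong and Wang \cite{HW} on chemotaxis; see also Hsieh and Lin \cite{HL} for the stability of equilibrium boundary layers of \eqref{PNP}. When the current is prescribed, the anti-derivatives solve a local and cooperative parabolic system. A similar structure, without diffusion, was used by El Hajj and Forcadel \cite{EF} for dislocation densities.

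The comparison principle alone gives neither uniform bounds nor decay. Under \eqref{RR} we obtain bounds by adding the oscillation of the anti-derivatives to the free energy. The oscillation decreases when the field is large everywhere, which is the regime that the free energy fails to control. Under \eqref{RM} we construct a subsolution with a boundary layer at the membrane. Decay then follows by doubling the variables, in the manner of \cite{IL,AC}, with a barrier that also depends on the two species indices.

\medskip
Section \ref{sec2} contains the main results. Section \ref{sec3} proves stability for two species, and Section \ref{sec4} gives the example with three species.

\section{Statement of main results}\label{sec2}

Function spaces and integrals refer to the interval $[0,1]$ unless otherwise indicated. We assume throughout that
\begin{equation}\label{H}
D_1,D_2,\varepsilon\in C^1\ \text{are positive},\qquad Q\in L^\infty,\qquad \alpha_k,\,l_k,\,r_k,\,M>0,
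\end{equation}
and we write $d=\min_{k,x}D_k(x)$. Currents are continuous functions on $[0,\infty)$ with $|I|\le I_*$, where $I_*$ is arbitrary. The letters $C$ and $c$ denote positive constants which depend only on the data in \eqref{H} and on $I_*$. The constant $C_0$ may also depend on the solutions considered, but not on time.

The phase space $\mathcal X$ is the set of all $S=(u_1,u_2,E)\in L^2\times L^2\times H^1$ such that
\[
u_1\ge0,\qquad u_2\ge0,\qquad (\varepsilon E)_x=u_1-u_2+Q,
\]
and $\int u_2=M$ in case \eqref{MM}. A solution on $[0,T)$ is a function $S\in C([0,T);\mathcal X)$ with $u_k,J_k\in C((0,T);C^1)$ which satisfies \eqref{model}--\eqref{bc2} for $t>0$.

For $S,\tilde S\in\mathcal X$, let $\varphi_2$ be an anti-derivative of $u_2-\tilde u_2$ and let $\varphi_1=\varphi_2+\varepsilon(E-\tilde E)$. Then $\varphi_1$ is an anti-derivative of $u_1-\tilde u_1$, and
\begin{equation}\label{metric}
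\dist(S,\tilde S)=\max_{k,x}\varphi_k(x)-\min_{k,x}\varphi_k(x)
\end{equation}
defines a metric on $\mathcal X$. It dominates $\|\varepsilon(E-\tilde E)\|_{L^\infty}$.

We begin with constant currents.

\begin{theorem}\label{thm1}
Let $I\in\mathbb R$ be constant. Then \eqref{model}--\eqref{bc2} has exactly one steady state $\bar S\in\mathcal X$, and $\bar u_1,\bar u_2>0$. For every initial datum in $\mathcal X$ there is a unique global solution $S$. The function $\dist(S(t),\bar S)$ is nonincreasing, and
\begin{equation}\label{decay}
\|S(t)-\bar S\|_{L^\infty}\le C_0e^{-\lambda_0t}\qquad\text{for }t\ge1,
\end{equation}
where $\lambda_0>0$ does not depend on the initial datum. In cases \eqref{RM} and \eqref{MM}, the voltage of $\bar S$ is a strictly increasing function of $I$.
\end{theorem}

As noted above, existence and uniqueness of the steady state for semiconductors with Dirichlet contacts are due to Alabau \cite{Ala96}. The new point is stability. It is a consequence of the next result, in which the currents may depend on time.

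\begin{theorem}\label{thm2}
For every current and every initial datum in $\mathcal X$, the problem \eqref{model}--\eqref{bc2} has a unique global solution. There is $\lambda>0$, depending only on the data in \eqref{H} and on $I_*$, such that any two solutions $S,\tilde S$ with currents $I,\tilde I$ satisfy, for $0\le s\le t$,
\begin{align}
\dist(S(t),\tilde S(t))&\le\dist(S(s),\tilde S(s))+\int_s^t|I-\tilde I|\dd\tau,\label{contr}\\
\dist(S(t),\tilde S(t))&\le C_0e^{-\lambda t}+2\int_0^te^{-\lambda(t-\tau)}|I-\tilde I|\dd\tau.\label{forget}
\end{align}
If $I=\tilde I$, then
\begin{equation}\label{sync}
\|S(t)-\tilde S(t)\|_{L^\infty}\le C_0e^{-\lambda t/6}\qquad\text{for }t\ge1.
\end{equation}
If $I$ is $T$-periodic, there is exactly one $T$-periodic solution, and by \eqref{sync} it attracts all solutions.
\end{theorem}

Thus a two-species device has no sustained oscillations at constant current, and no subharmonic or chaotic response to a periodic current. The restriction to two species is necessary.

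\begin{theorem}\label{thm3}
Let $(z_1,z_2,z_3)=(1,-1,1)$. There are smooth positive functions $D_1,D_2,D_3,\varepsilon$, a smooth function $Q$ and positive constants $l_k,r_k,I$ such that the stationary problem
\begin{equation}\label{three}
\begin{cases}
J_k=D_k(Eu_k-z_ku_k')\ \text{is constant},\quad u_k(0)=l_k,\quad u_k(1)=r_k,\quad k=1,2,3,\\[1mm]
(\varepsilon E)'=u_1-u_2+u_3+Q,\qquad J_1+J_2+J_3=I
\end{cases}
\end{equation}
has two distinct smooth solutions with positive concentrations.
\end{theorem}

\begin{remark}
Every steady state of the voltage-driven problem is the state $\bar S$ for its own current. Hence all the multiple states of \cite{Ala98} with data satisfying \eqref{H} become globally stable under current control, including those on branches of negative differential resistance. In cases \eqref{RM} and \eqref{MM}, Theorem \ref{thm1} also shows that each voltage admits at most one steady state. We do not claim stability at fixed voltage, in higher dimensions, or in the presence of a fluid or of recombination.
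\end{remark}

\section{Asymptotic stability for two species}\label{sec3}

We first reformulate the problem and derive bounds that are uniform in time. We then compare two solutions.

Two elementary facts will be used repeatedly. First, if $g$ and $\partial_tg$ are continuous on $K\times(0,T)$ with $K$ compact, then $\max_Kg(\cdot,t)$ is locally Lipschitz, and for almost every $t$ its derivative equals $\partial_tg$ at any maximum point. Second, if $g\in C^2$ has a maximum at an end point where $g'=0$, then $g''\le0$ there. Differential inequalities for maxima are understood almost everywhere.

\subsection{A priori estimates}

Put $W(x)=\int_0^xQ$. We define $U_1$ and $U_2$ by
\begin{equation}\label{defU}
\partial_xU_2=u_2,\qquad \partial_tU_2=J_2,\qquad U_2(1,0)=0,\qquad U_1=U_2+\varepsilon E-W.
\end{equation}
Then $\partial_xU_1=u_1$ and $\partial_tU_1=I-J_1$. Hence \eqref{model} becomes
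\begin{equation}\label{eqU}
\partial_tU_k=D_k\big(\partial_x^2U_k-z_kE\,\partial_xU_k\big)+\mathbf 1_{k=1}I(t),\qquad \varepsilon E=U_1-U_2+W.
\end{equation}
We call an end point \emph{open} for species $k$ if $u_k$ is prescribed there, and \emph{closed} otherwise. The boundary conditions are now
\begin{equation}\label{bcU}
\begin{aligned}
&\partial_xU_k(0,t)=l_k,&&\partial_xU_k(1,t)=r_k&&\text{at open ends},\\
&U_2(0,t)=-M,&&U_2(1,t)=0&&\text{at closed ends}.
\end{aligned}
\end{equation}

If both ends are open for species $k$, let
\[
\gamma_k(x)=l_k\Big(1+\frac x\delta\Big)^{\theta_k},\qquad \theta_k=\frac{\ln(r_k/l_k)}{\ln(1+1/\delta)}.
\]
This is a version of Hopf's logarithmic extension of boundary data. In case \eqref{RR} the number $\delta>0$ is fixed in Lemma \ref{lemRR} in terms of the data; otherwise $\delta=1$. Let $\gamma_2=l_2$ in case \eqref{RM} and $\gamma_2=M$ in case \eqref{MM}. The functions
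\[
a_k=U_k+\int_x^1\gamma_k\dd y
\]
satisfy $\partial_xa_k=0$ at open ends, $a_k=0$ at closed ends, and
\begin{equation}\label{eqa}
\partial_ta_k=D_k\partial_x^2a_k+g_k,\qquad g_k=D_k\big(\gamma_k'-z_kE(\gamma_k+\partial_xa_k)\big)+\mathbf 1_{k=1}I.
\end{equation}

\begin{proposition}[Local existence]\label{local}
For each initial datum in $\mathcal X$ there is a unique solution on a maximal interval $[0,T_{\max})$. It depends continuously on the datum. If $T_{\max}<\infty$, then $E$ is unbounded on $[0,1]\times[0,T_{\max})$.
\end{proposition}

\begin{proof}
Let $\mathcal A_k=-D_k\partial_x^2$ with the boundary conditions of $a_k$. This operator is self-adjoint and nonnegative in $L^2(\mathrm dx/D_k)$. Its fractional power spaces satisfy $X^{1/2}=\{a\in H^1:a=0\text{ at closed ends}\}$ and $X^{7/8}\subset H^{7/4}\subset C^{6/5}$.

For $\hat a_k=a_k-\mathbf 1_{k=1}\int_0^tI$, the system \eqref{eqa} has the form $\partial_t\hat a+\mathcal A\hat a=f(t,\hat a)$, where $f:[0,\infty)\times X^{1/2}\to L^2$ is Lipschitz on bounded sets. By \cite[Theorems 3.3.3, 3.3.4, 3.4.1 and 3.5.2]{Henry}, such an equation has a unique maximal solution
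\[
\hat a\in C([0,T_{\max});X^{1/2})\cap C((0,T_{\max});H^2),\qquad \partial_t\hat a\in C((0,T_{\max});X^{7/8}).
\]
It depends continuously on the data, and it is unbounded in $H^1$ if $T_{\max}<\infty$. While $E$ is bounded we have $\|f\|_{L^2}\le C_0(1+\|\hat a\|_{H^1})$, which excludes blow-up in finite time.

By \eqref{eqU}, $\partial_x^2U_k$ is continuous for $t>0$. Hence $u_k=\partial_xU_k$ and $E$ solve \eqref{model}--\eqref{bc2} with the required regularity. Testing the equation for $u_k$ with $\min\{u_k,0\}$ and using Gronwall's inequality gives $u_k\ge0$. Conversely, every solution of \eqref{model}--\eqref{bc2} yields a solution of \eqref{eqU}--\eqref{bcU} starting at any time $\tau>0$. Uniqueness follows from continuous dependence as $\tau\to0$.
\end{proof}

The main estimate is the following.

\begin{proposition}[A priori estimates]\label{apriori}
Every solution is global. For each solution there is $t_0\ge1$ such that
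\begin{equation}\label{absorb}
\|E\|_{W^{1,\infty}}+\|u_1\|_{C^{1/5}}+\|u_2\|_{C^{1/5}}\le C,\qquad u_1\ge c\qquad\text{for }t\ge t_0.
\end{equation}
\end{proposition}

We prove it in three lemmas, starting with a lower bound.

\begin{lemma}\label{lower}
Suppose that both ends are open for species $k$. Let $t>2$, and assume $\|E\|_{W^{1,\infty}}\le B$ on the time interval $[t-2,t]$. Then $u_k(\cdot,t)\ge\eta$, where $\eta>0$ depends only on $B$ and the data in \eqref{H}.
\end{lemma}

\begin{proof}
For $\tau\in[t-2,t]$ and $n\ge3$ put $\xi=(\tau-t+2-x)_+\in[0,2]$ and $w=\eta\xi^n$, where $\eta=2^{-n}\min\{l_k,r_k\}$. Then
\[
\partial_\tau w-\partial_x\big(D_k(\partial_xw-z_kEw)\big)\le\eta\xi^{n-2}\big(-dn(n-1)+C(1+B)n\big)\le0
\]
if $n$ is large. Moreover $w\le u_k$ at $\tau=t-2$ and at $x=0,1$. Testing the inequality for $w-u_k$ with $(w-u_k)_+$ gives $w\le u_k$. At $\tau=t$ we have $\xi\ge1$, and the claim follows.
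\end{proof}

Next we bound the field and the masses between two reservoirs.

\begin{lemma}\label{lemRR}
In case \eqref{RR} every solution is global, and for all large $t$,
\begin{equation}\label{basic}
\|E\|_{L^\infty}+\|u_1\|_{L^1}+\|u_2\|_{L^1}\le C.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The oscillation.} Let
\[
\Theta(t)=\max_{k,x}a_k-\min_{k,x}a_k,\qquad m(t)=\min_x|E|,
\]
and let $Y(t)$ be the left side of \eqref{basic}. Since $u_k\ge0$ and $|\varepsilon E-(a_1-a_2)|\le C$,
\begin{equation}\label{equiv}
Y\le C(1+\Theta),\qquad \Theta\le C(1+Y).
\end{equation}
At a point $(k,x)$ where the maximum is attained, we have $\partial_xa_k=0$, $\partial_x^2a_k\le0$ and $s_k(a_1-a_2)\ge0$. The last inequality gives $s_kE\ge|E|-C$. As $\gamma_k\ge c$, equation \eqref{eqa} yields $\partial_ta_k\le C-cm$ there. At a minimum point we have $s_kE\le C$, and so $\partial_ta_k\ge-C$. Therefore
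\begin{equation}\label{Theta}
\Theta'\le C-cm.
\end{equation}
In particular $E$ is bounded on bounded time intervals, and the solution is global.

\emph{Step 2: The free energy.} By Lemma \ref{lower}, $u_1$ and $u_2$ are positive for $t>2$. For such $t$ put $\rho=u_1-u_2$ and
\begin{gather*}
F=\sum_k\frac1{\alpha_k}\int\Big(u_k\ln\frac{u_k}{\gamma_k}-u_k+\gamma_k\Big)+\frac12\int\varepsilon E^2,\\
\mathcal D=\sum_k\int\frac{J_k^2}{\alpha_kD_ku_k},\qquad \mathcal N=\sum_k\|\partial_x\sqrt{u_k}\|_{L^2}^2.
\end{gather*}
We use $s_k\partial_x\ln u_k=\alpha_kE-J_k/(D_ku_k)$ and $u_k=\gamma_k$ at both ends. This gives
\begin{align}
F'&=-\mathcal D-\sum_k\frac{s_k\theta_k}{\alpha_k}\int\frac{J_k}{x+\delta}+I\int E\notag\\
&\le-\frac12\mathcal D+C_1\sum_k\theta_k^2\int\frac{u_k}{(x+\delta)^2}+I_*\|E\|_{L^\infty},\label{F1}
\end{align}
where $C_1$ is independent of $\delta$. Expanding the squares in $\mathcal D$, we find
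\[
\frac{\mathcal D}d\ge\sum_k\int\Big(\alpha_kE^2u_k+\frac4{\alpha_k}|\partial_x\sqrt{u_k}|^2\Big)-2\int E\rho_x,
\]
and the Poisson equation gives
\[
-\int E\rho_x=-\big[E\rho\big]_0^1+\int\frac{\rho(\rho+Q-\varepsilon'E)}{\varepsilon}.
\]
The boundary values of $\rho$ are given. Also $|\rho E|\le\eta(u_1+u_2)E^2+|\rho|/(4\eta)$ for every $\eta>0$. Taking $\eta$ small, we obtain
\begin{equation}\label{Dlow}
\mathcal D\ge c_1\big(\mathcal N+\|\rho\|_{L^2}^2\big)-C\big(1+\|E\|_{L^\infty}\big),
\end{equation}
with $c_1>0$ independent of $\delta$. Hardy's inequality for $\sqrt{u_k}-\sqrt{l_k}$ gives
\[
\int\frac{u_k}{(x+\delta)^2}\le8\|\partial_x\sqrt{u_k}\|_{L^2}^2+\frac{2l_k}\delta.
\]
Since $\theta_k\to0$ as $\delta\to0$, we can fix $\delta$ so that $8C_1\theta_k^2\le c_1/4$ for $k=1,2$. By the Poisson equation again,
\begin{equation}\label{Em}
\|E\|_{L^\infty}\le C\big(1+m+\|\rho\|_{L^2}\big).
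\end{equation}
Inserting these estimates in \eqref{F1}, we arrive at
\begin{equation}\label{F2}
F'\le C-c\mathcal N+Cm.
\end{equation}

\emph{Step 3: Combination.} Let $G=F+K\Theta\ge0$, with $K$ so large that \eqref{Theta} and \eqref{F2} give
\[
G'\le C-c(\mathcal N+m).
\]
We have $\|u_k\|_{L^\infty}\le2l_k+2\mathcal N$. Together with \eqref{equiv} and \eqref{Em}, this shows that $G\le C(1+\mathcal N+m)^2$. Hence $G'\le C-c\sqrt G$, and $G\le C$ for all large $t$. Now \eqref{basic} follows from \eqref{equiv}.
\end{proof}

At a membrane the boundary value of $\rho$ is unknown, so \eqref{Dlow} is not available. We use barriers instead.

\begin{lemma}\label{lemM}
The conclusions of Lemma \ref{lemRR} also hold in cases \eqref{RM} and \eqref{MM}.
\end{lemma}

\begin{proof}
It suffices to show that $U_1$ and $U_2$ are bounded on $[0,T_{\max})$, and that they are bounded by $C$ for large $t$.

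\emph{Step 1: Upper bounds, and the case \eqref{MM}.} Since $U_2$ is nondecreasing in $x$ and $U_2(1,t)=0$, we have $U_2\le0$. Let $\mu(t)=\max_xa_1$. At a maximum point $\varepsilon E\ge\mu-C$. Hence, by \eqref{eqa},
\[
\mu'\le D_1(\gamma_1'-\alpha_1\gamma_1E)+I_*\le-1
\]
whenever $\mu$ exceeds a constant $C$. This gives the upper bounds. In case \eqref{MM} we also have $U_2\ge-M$, and the same argument applies to $\min_xa_1$.

\emph{Step 2: A subsolution in case \eqref{RM}.} Fix $c_2,C_2>0$ such that, for every $\omega\ge0$,
\begin{equation}\label{impl}
\begin{aligned}
U_1-U_2\le-\omega\ &\Longrightarrow\ -z_1E\ge c_2\omega-C_2,\\
U_1-U_2\ge-\omega\ &\Longrightarrow\ -z_2E\ge-C_2(\omega+1).
\end{aligned}
\end{equation}
For $N\ge4C_2$ and $\sigma>0$ put
\[
\omega(x)=\frac{e^{N(x-1)}}{4C_2(1+\sigma-x)},\qquad q(x)=N+\frac1{1+\sigma-x}.
\]
Then $\omega'=q\omega$, $\omega''\ge q^2\omega$ and $C_2(\omega+1)\le q/2$. Consequently
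\begin{equation}\label{omega}
\omega''-C_2(\omega+1)\omega'\ge\tfrac12N^2\omega.
\end{equation}
Let $p$ solve the linear problem
\[
p'=(C_2-c_2\omega)p+\frac{I_*+1}d,\qquad p(0)=l_1+l_2.
\]
Then $0<p\le P$ on $[0,1]$, with $P$ independent of $N$ and $\sigma$. Fix $N\ge4C_2$ such that $N^2\ge2(C_2+c_2)P$. For each $x<1$ we have $\int_x^1\omega\to\infty$ as $\sigma\to0$. By the variation of constants formula and dominated convergence, $p(1)\to0$. We may therefore fix $\sigma$ such that $p(1)<r_1$. Define
\[
\underline U_2(x)=-\int_x^1(p+\omega')\dd y,\qquad \underline U_1=\underline U_2-\omega.
\]
Thus $\underline U_1'=p$ and $\underline U_2'=p+\omega'$ are positive. By \eqref{omega},
\begin{equation}\label{sub}
\begin{aligned}
\underline U_1''+(c_2\omega-C_2)\underline U_1'&=\frac{I_*+1}d,\\
\underline U_2''-C_2(\omega+1)\underline U_2'&\ge\frac{I_*+1}d-(C_2+c_2)\omega p+\frac{N^2\omega}2\ge\frac{I_*+1}d.
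\end{aligned}
\end{equation}

\emph{Step 3: Comparison.} Let $\nu(t)=\max_{k,x}(\underline U_k-U_k)$, and suppose $\nu(t)>0$. The maximum is not attained at $x=0$, because $\underline U_k'(0)>l_k$. It is not attained at $x=1$, because $\underline U_1'(1)<r_1$ and $\underline U_2(1)=U_2(1,t)$. So at a maximum point $(k,x)$,
\[
\partial_xU_k=\underline U_k',\qquad \partial_x^2U_k\ge\underline U_k''.
\]
At this point $U_1-U_2\le-\omega$ if $k=1$, and $U_1-U_2\ge-\omega$ if $k=2$. In both cases \eqref{eqU}, \eqref{impl} and \eqref{sub} give $\partial_tU_k\ge1$. Hence $\nu'\le-1$ as long as $\nu>0$. It follows that $U_k$ is bounded below, and that $U_k\ge\underline U_k$ for large $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
By Lemmas \ref{lemRR} and \ref{lemM}, the solution is global and \eqref{basic} holds for large $t$. For such $t$ we have $|g_k|\le C(1+|\partial_xa_k|)$. We test \eqref{eqa} with $-\partial_x^2a_k$. Since $\partial_ta_k\,\partial_xa_k=0$ at both ends, we obtain
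\[
\frac{\mathrm d}{\mathrm dt}\|\partial_xa_k\|_{L^2}^2+d\|\partial_x^2a_k\|_{L^2}^2\le C\big(1+\|\partial_xa_k\|_{L^2}^2\big).
\]
By \eqref{basic},
\[
\|\partial_xa_k\|_{L^2}^2\le\|\partial_xa_k\|_{L^1}\|\partial_xa_k\|_{L^\infty}\le C\big(1+\|\partial_x^2a_k\|_{L^2}\big).
\]
Thus $y=\|\partial_xa_k\|_{L^2}^2$ satisfies $y'+y\le C$. So $\|\partial_xa_k\|_{L^2}+\|g_k\|_{L^2}\le C$ for large $t$.

Now apply the variation of constants formula on $[t-1,t]$ to $a_k-a_k(1,t-1)$. The subtracted constant is zero if species $k$ has a closed end, so the boundary conditions are unchanged. Since $\|e^{-s\mathcal A_k}\|_{L^2\to C^{6/5}}\le Cs^{-7/8}$ for $0<s\le1$, we get $\|u_k\|_{C^{1/5}}\le C$ for large $t$. The Poisson equation then bounds $E$ in $W^{1,\infty}$, and Lemma \ref{lower} gives $u_1\ge c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Global existence and uniqueness have been proved. Let $S,\tilde S$ be two solutions and put $\varphi_k=U_k-\tilde U_k$. These are admissible anti-derivatives in \eqref{metric}. Write $k'=3-k$. From \eqref{eqU} and the identity
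\[
Eu_k-\tilde E\tilde u_k=E\,\partial_x\varphi_k+\frac{\tilde u_k}{\varepsilon}(\varphi_1-\varphi_2)
\]
we obtain the linear system
\begin{equation}\label{eqphi}
\begin{aligned}
\partial_t\varphi_k&=\mathcal L_k\varphi+\mathbf 1_{k=1}(I-\tilde I),\\
\mathcal L_k\varphi&=D_k\partial_x^2\varphi_k+b_k\partial_x\varphi_k+\kappa_k(\varphi_{k'}-\varphi_k),
\end{aligned}
\end{equation}
where $b_k=-z_kD_kE$ and $\kappa_k=\alpha_kD_k\tilde u_k/\varepsilon\ge0$. Moreover $\partial_x\varphi_k=0$ at open ends and $\varphi_k=0$ at closed ends.

At a point $(k,x)$ where $\varphi$ attains its maximum, either $\mathcal L_k\varphi\le0$, or the point is a closed end and $\partial_t\varphi_k=0$. In both cases $\partial_t\varphi_k\le(I-\tilde I)_+$. Likewise $\partial_t\varphi_k\ge-(\tilde I-I)_+$ at a minimum point. This proves \eqref{contr}.

Choose $t_0$ such that \eqref{absorb} holds for both solutions. There are constants $B,\kappa_*>0$, depending only on the data in \eqref{H} and on $I_*$, such that
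\[
|b_k|\le B,\qquad 0\le\kappa_k\le B,\qquad \kappa_1\ge\kappa_*\qquad\text{for }t\ge t_0.
\]
Fix $\beta>0$ with $d\beta^2\ge B\beta+B+\kappa_*$, and set
\[
\lambda=\kappa_*e^{-\beta},\qquad
\Psi_{jk}(x,y)=\begin{cases}1-e^{-\beta|x-y|},&j=k,\\ 1,&j\ne k.\end{cases}
\]
Since the functions $\varphi_k(\cdot,t_0)$ are Lipschitz, there is $\Lambda_0>0$ such that
\[
|\varphi_j(x,t_0)-\varphi_k(y,t_0)|\le\Lambda_0\Psi_{jk}(x,y)\qquad\text{for all }j,k,x,y.
\]
Let $\Lambda>0$ solve $\Lambda'=-\lambda\Lambda+|I-\tilde I|$ with $\Lambda(t_0)=\Lambda_0$.

\begin{lemma}\label{two}
For $t\ge t_0$ we have $\dist(S(t),\tilde S(t))\le2\Lambda(t)$.
\end{lemma}

\begin{proof}
Consider
\[
Z=\varphi_j(x,t)-\varphi_k(y,t)-\Lambda(t)\Psi_{jk}(x,y).
\]
In case \eqref{RR} we maximize over all $(j,x)$ and $(k,y)$. In cases \eqref{RM} and \eqref{MM} we fix $(k,y)=(2,1)$, where $\varphi_k(y,t)=0$, and maximize over $(j,x)$. The maximum is nonpositive at $t_0$. We show that $\partial_tZ\le0$ at any maximum point where $Z>0$.

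At such a point $(j,x)\ne(k,y)$, and $x$ is not a closed end for species $j$. If $j=k$, then $x$ is not an open end either, since the outward derivative of $Z$ there would be $-\Lambda\beta e^{-\beta|x-y|}<0$. If $j\ne k$ and $x$ is an open end, then $\partial_xZ=0$. So in all cases $\partial_xZ=0$ and $\partial_x^2Z\le0$. Comparing with the index $j'$, we also have
\[
\varphi_{j'}(x,t)-\varphi_j(x,t)\le\Lambda(\Psi_{j'k}-\Psi_{jk}).
\]
It follows that
\begin{equation}\label{key}
\mathcal L_j\varphi(x,t)\le
\begin{cases}
\Lambda e^{-\beta|x-y|}(-d\beta^2+B\beta+B)\le-\lambda\Lambda,&j=k,\\[1mm]
-\kappa_j(x,t)\Lambda e^{-\beta|x-y|},&j\ne k.
\end{cases}
\end{equation}
In case \eqref{RR} the same argument in $(k,y)$ gives the bounds \eqref{key} for $-\mathcal L_k\varphi(y,t)$, with $\kappa_k(y,t)$ in place of $\kappa_j(x,t)$. In the other cases $\partial_t\varphi_k(y,t)=0$.

If $j=k$, the current makes no contribution to $\partial_t\varphi_j(x,t)-\partial_t\varphi_k(y,t)$. Hence
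\[
\partial_tZ\le-\lambda\Lambda-\Lambda'\Psi_{jk}\le-\lambda\Lambda(1-\Psi_{jk})\le0.
\]
If $j\ne k$, one of the two indices equals $1$; when $(k,y)$ is fixed, it is $j$. Since $\kappa_1\ge\kappa_*$ and $\kappa_2\ge0$,
\[
\partial_tZ\le-\lambda\Lambda+|I-\tilde I|-\Lambda'=0.
\]
Therefore $Z\le0$ for all $t\ge t_0$. In case \eqref{RR} this gives $\dist(S,\tilde S)\le\Lambda$. In the other cases it gives $\varphi_j\le\Lambda$, and the same argument for $-\varphi$ gives $\varphi_j\ge-\Lambda$.
\end{proof}

Lemma \ref{two} proves \eqref{forget}, after enlarging $C_0$ to cover $[0,t_0]$. By the mean value theorem and \eqref{absorb},
\[
\|u_k-\tilde u_k\|_{L^\infty}\le\ell^{-1}\dist(S,\tilde S)+C\ell^{1/5}\qquad\text{for }0<\ell\le1,\ t\ge t_0.
\]
Since $\dist(S,\tilde S)\le C$ for $t\ge t_0$, optimizing in $\ell$ gives $\|S-\tilde S\|_{L^\infty}\le C\dist(S,\tilde S)^{1/6}$. This proves \eqref{sync}.

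Finally let $I$ be $T$-periodic and let $S$ be any solution. Then $S(\cdot+T)$ is a solution with the same current. By \eqref{sync} the sequence $S(nT)$ converges uniformly, and by the Poisson equation it converges in $\mathcal X$. The time-$T$ map is continuous, so the limit is the initial value of a $T$-periodic solution. Uniqueness of this solution follows from \eqref{sync}.\hfill$\square$

\subsection{Proof of Theorem \ref{thm1}}

A constant current has period $1/n$ for every $n\ge1$. The corresponding periodic solutions are all $1$-periodic, so they coincide. Their common value is therefore a steady state $\bar S$. Its uniqueness, the monotonicity of the distance and \eqref{decay} follow from Theorem \ref{thm2}, with $\lambda_0=\lambda/6$.

Lemma \ref{lower} gives $\bar u_1>0$, and also $\bar u_2>0$ in case \eqref{RR}. In the other cases $\bar J_2=0$, so $\bar u_2$ is a nontrivial nonnegative solution of $\bar u_2'=-\alpha_2\bar E\bar u_2$. Hence $\bar u_2>0$, and the voltage is
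\begin{equation}\label{volt}
V=\frac1{\alpha_2}\ln\frac{\bar u_2(0)}{\bar u_2(1)}.
\end{equation}

It remains to compare two steady states with currents $I>\tilde I$ in cases \eqref{RM} and \eqref{MM}. Since $J_2=\tilde J_2=0$, the functions $\varphi_k$ do not depend on time. By \eqref{eqphi},
\[
\mathcal L_1\varphi<0,\qquad \mathcal L_2\varphi=0.
\]
Let $m_0=\min_{k,x}\varphi_k$. The first inequality forces $\varphi_1>m_0$ everywhere. At a point where $\varphi_2=m_0$ and $\varphi_2'=0$, we would have $\mathcal L_2\varphi\ge\kappa_2(\varphi_1-m_0)>0$, which is impossible. Hence the minimum is attained only at closed ends, $m_0=0$, and $\varphi_2'(1)<0\le\varphi_2'(0)$. By \eqref{volt} the larger current has the strictly larger voltage.\hfill$\square$

\section{Non-uniqueness for three species}\label{sec4}

We prescribe two states and then solve for the coefficients. Write
\begin{equation}\label{ansatz}
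E=-\phi',\quad u_k=v_ke^{-z_k\phi},\qquad \tilde E=-\phi'+\psi',\quad \tilde u_k=\tilde v_ke^{-z_k(\phi-\psi)}.
\end{equation}
The fluxes of the two states are
\begin{equation}\label{flux}
J_k=-z_kD_ke^{-z_k\phi}v_k',\qquad \tilde J_k=-z_kD_ke^{-z_k\phi}e^{z_k\psi}\tilde v_k'.
\end{equation}
Their concentrations differ by $\tilde u_k-u_k=P_ke^{-z_k\phi}$, where $P_k=\tilde v_ke^{z_k\psi}-v_k$. Let $\mathcal P$ be the class of functions $x(1-x)f(x)$ with $f$ smooth and positive on $[0,1]$.

\subsection{Construction of the profiles}

\begin{lemma}\label{profiles}
There are a number $\tau\in(0,1)$, a smooth function $\psi$ with $\psi'(0),\psi'(1)>0$, and smooth positive functions $v_k,\tilde v_k$ such that
\begin{gather}
v_1'<0,\quad e^\psi\tilde v_1'=2v_1';\qquad v_2'=0,\quad \tilde v_2'>0;\qquad v_3'<0,\quad e^\psi\tilde v_3'=\tau v_3',\label{pr1}\\
P_k(0)=P_k(1)=0\ \ (k=1,2,3),\qquad P_1+P_3\in\mathcal P,\qquad P_2\in\mathcal P.\label{pr2}
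\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: The first species.} Choose a smooth $g>-1$ with $1-g\in\mathcal P$, such that $g\le-\frac12$ on $[\frac1{20},\frac15]$ and $g\ge\frac12$ on $[\frac14,1]$. Its primitive $H(x)=\int_0^xg$ satisfies
\[
H(\tfrac15)\le-\tfrac1{40},\qquad H\le\tfrac1{20}\ \text{on }[0,\tfrac14],\qquad H(1)\ge\tfrac18.
\]
Put $R=2/(1+g)$, so that $R-1\in\mathcal P$, and let $\psi=\ln R+LH$. If $L$ is large, then $\psi'>0$ at $0$ and on $[\frac14,1]$, and
\begin{equation}\label{psi}
\psi(0)=0,\qquad \psi(\tfrac15)<0,\qquad \psi<\psi(1)\ \text{on }[0,1).
\end{equation}
Take $v_1=e^{-Lx}$ and $\tilde v_1=e^{-Lx-LH}$. Then $P_1=(R-1)v_1\in\mathcal P$ and $e^\psi\tilde v_1'=-L(1+g)Rv_1=2v_1'$.

\emph{Step 2: The second species.} Let
\[
\zeta(x)=\psi(1)\frac{1-e^{-Ax}}{1-e^{-A}}.
\]
We claim that $\zeta-\psi\in\mathcal P$ for large $A$. This function vanishes at both ends. Near $0$, use $\zeta\ge\frac12\psi(1)\min\{Ax,1\}$ and the Lipschitz continuity of $\psi$. Away from $0$, we have $\zeta\to\psi(1)$ in $C^1$ as $A\to\infty$, and we use \eqref{psi} and $\psi'(1)>0$. This proves the claim. Take $v_2=1$ and $\tilde v_2=e^\zeta$. Then $\tilde v_2'>0$ and $P_2=e^{\zeta-\psi}-1\in\mathcal P$.

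\emph{Step 3: The third species.} Since $\psi(\frac15)<0$, there is a smooth $\chi>0$ with $\int\chi=1$ and $\int\chi e^{-\psi}>1$. Choose $\theta>0$ so small that
\[
\tau:=\frac{1+\theta(1-e^{-\psi(1)})}{\int\chi e^{-\psi}}<1.
\]
For $\eta>0$ put
\[
v_3=\eta\Big(\theta+\int_x^1\chi\dd y\Big),\qquad
\tilde v_3=\eta\Big(\theta e^{-\psi(1)}+\tau\int_x^1\chi e^{-\psi}\dd y\Big).
\]
Then $e^\psi\tilde v_3'=\tau v_3'$ and $P_3(1)=0$. The choice of $\tau$ gives $P_3(0)=0$. Since $P_3$ is proportional to $\eta$, we have $P_1+P_3\in\mathcal P$ for small $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

Take the functions of Lemma \ref{profiles}. Choose a smooth $\varepsilon>0$ which equals $1/\psi'$ near both ends, so that $(\varepsilon\psi')'$ vanishes there. We determine $\phi(x)$ from the scalar equation
\begin{equation}\label{phi}
(\varepsilon\psi')'=(P_1+P_3)e^{-\phi}-P_2e^{\phi}.
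\end{equation}
Divide it by $x(1-x)$. By \eqref{pr2} all coefficients remain smooth. For each $x\in[0,1]$ the right side then has negative derivative in $\phi$ and maps $\mathbb R$ onto $\mathbb R$. So there is a smooth solution $\phi$ on $[0,1]$.

Define the two states by \eqref{ansatz}. They have the same positive boundary concentrations, and they are distinct because $P_2\not\equiv0$. Set
\[
Q=(\varepsilon E)'-u_1+u_2-u_3.
\]
By \eqref{phi}, both states satisfy the Poisson equation in \eqref{three}. Finally put $j=2/(1-\tau)$ and
\[
D_1=-\frac{e^\phi}{v_1'},\qquad D_2=\frac{e^{\psi-\phi}}{\tilde v_2'},\qquad D_3=-\frac{je^\phi}{v_3'}.
\]
These functions are smooth and positive. By \eqref{flux} and \eqref{pr1},
\[
(J_1,J_2,J_3)=(1,0,j),\qquad(\tilde J_1,\tilde J_2,\tilde J_3)=(2,1,\tau j).
\]
Both states therefore solve \eqref{three} with $I=1+j=3+\tau j$.\hfill$\square$

\end{document}
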